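\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{con}{Conjecture [Berry]}
\newtheorem*{thma}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\fl}{\mathsf a}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{$L^p$-norms and plane waves on hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berry predicted that, at the scale of the wavelength, eigenfunctions of an integrable system are sums of finitely many plane waves and those of a chaotic system are not. We prove the second assertion on every closed hyperbolic surface, arithmetic or not, for every sequence of eigenfunctions that is bounded in $L^p$ for some $p>2$. On discs of radius $R$ wavelengths, such eigenfunctions stay at a fixed mean square distance from all superpositions of plane waves of total amplitude at most $R^\delta$. Here $\delta>0$ is absolute.
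\end{abstract}
\maketitle

\section{Introduction}

The conjectures on norms and nodal domains of Maass forms come from one picture, due to Berry \cite{Be}. Magnify an eigenfunction until its wavelength is about one. If the geodesic flow is integrable, one should see finitely many plane waves. If it is chaotic, one should see a continuum of them, adding up to a Gaussian field.

On the modular surface the first moments predicted by this picture are now known. Ki \cite{Ki} proved the case $p=4$ of the $L^p$-norm conjecture of Iwaniec and Sarnak \cite{IS} for Hecke--Maass forms, and Zhu \cite{Zh} obtained the Gaussian fourth moment. Both use a cusp and the Hecke operators. Ki suggests that his analysis should be relevant on non-arithmetic surfaces as well. Here we ask what a bound for an $L^p$-norm says about Berry's picture when there is no cusp and no arithmetic.

Let $G=PSL_2(\mathbb R)$, let $\X=\Gamma\backslash\mathbb H$ be a closed hyperbolic surface, and give $\Y=\Gamma\backslash G$ its invariant probability measure. We consider functions $\phi:\X\to\mathbb R$ with
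\[
\Delta\phi+(\tfrac14+t^2)\phi=0,\qquad\|\phi\|_2=1 .
\]
For $g\in\Y$ and $w\in\mathbb C=\mathbb R^2$, the magnified eigenfunction is
\[
\phi_g(w)=\phi\big(g(i+w/t)\big).
\]
Choosing $g$ at random makes $\phi_g$ a random function. A limit in law, along a sequence with $t\to\infty$, is called a \emph{local limit}. It is a stationary random solution of $\Delta u+u=0$ on $\mathbb R^2$. The following formulation is that of \cite{ABL} and \cite{In}.

\begin{con}
Every local limit is the isotropic Gaussian wave.
\end{con}

The conjecture says in particular that a local limit has continuous spectrum. Quantum unique ergodicity does not address this point. It concerns averages over fixed open sets, and it is compatible with two or three waves near each point, provided their directions change from place to place.

Let $\mathcal W(\Lambda)$ be the set of functions $\int e^{i\omega\cdot w}\,dm(\omega)$, where $m$ is a complex measure on the unit circle of total variation at most $\Lambda$. Put
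\[
D(f;R,\Lambda)=\inf_{u\in\mathcal W(\Lambda)}\frac1{\pi R^2}\int_{|w|\le R}|f-u|^2\,dw .
\]

\begin{thm}\label{t:main}
There is an absolute constant $\delta>0$ with the following property. Given $\X$, $p>2$ and $K$, there are $c>0$ and $R_0$ such that every eigenfunction with $\|\phi\|_p\le K$ satisfies
\[
\int_\Y D(\phi_g;R,R^\delta)\,dg\ge c\qquad(R_0\le R\le t^{1/4}).
\]
\end{thm}

\begin{cor}\label{c:ap}
Suppose that a sequence of eigenfunctions on a closed hyperbolic surface has a local limit which is almost surely almost periodic in the mean square sense of Besicovitch. Then $\|\phi\|_p\to\infty$ along the sequence, for every $p>2$.
\end{cor}

\begin{rem}
1. Both statements fail in zero and in positive curvature. On a flat torus take a single cosine. On the round sphere take the real spherical harmonics $Y_\ell^m$ with $m\sim\ell/2$. They are bounded in $L^p$ for $p<4$, and are locally sums of at most four exponentials.

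2. These results fall short of the conjecture. We do not show that the continuous part of a local limit is Gaussian, nor that it carries all of the mass. The bound on $\|\phi\|_p$ is what the Gaussian moment conjecture predicts, but it is not known on a general surface.

3. Toth and Zelditch \cite{TZ} studied whether only flat manifolds have uniformly bounded eigenfunctions, and treated integrable flows. We do not settle this for hyperbolic surfaces. Corollary \ref{c:ap} reduces it to a statement about the plane: it would suffice to know that a bounded stationary solution of $\Delta u+u=0$ is almost periodic.
\end{rem}

Theorem \ref{t:main} comes from an estimate in phase space. By an \emph{$r$-tube} we mean the $r$-neighbourhood in $\Y$ of an orbit segment of length one of the geodesic flow. The tame vectors defined in Section 2 are versions of the microlocal lift of Zelditch \cite{Ze} and Wolpert \cite{Wo}.

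\begin{thm}\label{t:tube}
There is an absolute constant $\eps>0$ with the following property. Take a sequence of eigenfunctions with $t\to\infty$ that is bounded in $L^p$ for some $p>2$. Along a subsequence there are tame vectors $v$ in the representation generated by $\phi$, and sets $\mathcal G\subset\Y$, such that
\[
\int_{\mathcal G}|v|^2\gg1,\qquad\int_{\mathcal G\cap T}|v|^2\ll r^{1+30\eps}
\]
for every $r$-tube $T$ with $t^{-1/2+6\eps}\le r\le1$.
\end{thm}

The point is that the exponent exceeds $1$, at all of these scales and with no loss in the constant. The exponent $1$ corresponds to entropy $\frac12$, which is the bound of Anantharaman and Nonnenmacher \cite{An,AN}. It is also the threshold for an invariant measure to project regularly to the surface \cite{LL,HJJL}. Those results concern a fixed measure, as does the full support theorem of Dyatlov and Jin \cite{DJ}. We need scales that shrink with $t$.

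To prove Theorem \ref{t:tube} we suppose that most of the mass lies in heavy tubes, whose radii may vary along each geodesic. A stopping time argument then writes a matrix coefficient as a sum over paths whose trivial bound is exactly critical. The nonlinearity of the phase gives a power saving, and hence a contradiction. The path sum is modelled on \cite{An}. The use of sum-product estimates to exploit this nonlinearity is due to Bourgain and Dyatlov \cite{BD}. The closest recent work is that of Cohen and Dyatlov \cite{CD1,CD2} on spectral gaps at dimension $\frac12$ and on a nonlinear uncertainty principle. They also announce a paper on entropy. Lemma \ref{l:bil} is an estimate of the same family, and we prove the form that we need.

\section{Preliminaries}

We work along a sequence with $t\to\infty$. The number $\eps$ is the reciprocal of a large absolute integer, chosen at the end of Section 4. Put
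\[
h=1/t,\qquad N=\log t,\qquad N_0=(\tfrac12-6\eps)N,\qquad N_1=(\tfrac12-\eps)N .
\]
Implied constants may depend on $\X,p,K,\eps$. \emph{Negligible} means $O(h^A)$ for every $A$.

\subsection*{Windows}
Let $\fl(s)=\mathrm{diag}(e^{s/2},e^{-s/2})$, and let $n(x)$, $\bar n(y)$ be the upper and lower unipotent matrices. Their generators $X,U,V$ satisfy
\[
[X,U]=U,\qquad[X,V]=-V,\qquad[U,V]=2X .
\]
Write $F^s(g)=F(g\fl(s))$. Then $U(F^s)=e^{-s}(UF)^s$ and $V(F^s)=e^s(VF)^s$.

Fix $r_0>0$ much smaller than the injectivity radius of $\Y$. For an interval of times $[a,b]$, called a \emph{window}, put
\[
d_{a,b}(g,g')=\max_{a\le s\le b}d(g\fl(s),g'\fl(s)),
\]
and denote the balls of this metric by $B_{a,b}(g,r)$. An \emph{$[a,b]$-cell} is a set of $d_{a,b}$-diameter at most $r_0$. Up to bounded factors in the side lengths, $B_{a,b}(g,r_0)$ is the box
\[
\{g\bar n(y)n(x)\fl(s):|x|\le r_0e^a,\ |y|\le r_0e^{-b},\ |s|\le r_0\}.
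\]
In particular, a ball of radius $O(r_0)$ is covered by $O(1)$ cells.

We call $\chi:\Y\to[0,1]$ \emph{adapted to $[a,b]$} if each word in $X,U,V$ containing $i$ letters $U$ and $j$ letters $V$ sends $\chi$ to a function that is $O(e^{jb-ia})$. In that case $\chi^s$ is adapted to $[a+s,b+s]$. A product of boundedly many adapted functions is adapted to the convex hull of their windows. For any $Z\subset\Y$ there is an adapted function that equals $1$ on $Z$ and is supported within $d_{a,b}$-distance $r_0$ of $Z$. Indeed, take $1-\prod(1-\kappa_i)$, where the $\kappa_i$ are bump functions on a boundedly overlapping family of boxes.

We say that $Z$ is \emph{$\Lambda$-thin on $[a,b]$}, where $\Lambda\ge1$, if for all $s\in[a,b]$:
\begin{itemize}
\item each $[a,s]$-cell in $Z$ is covered by $\Lambda e^{(b-s)/2}$ $[a,b]$-cells;
\item each $[s,b]$-cell in $Z$ is covered by $\Lambda e^{(s-a)/2}$ $[a,b]$-cells.
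\end{itemize}

\begin{lemma}\label{l:thin}
$(1)$ The space $\Y$ is $O(e^{(b-a)/2})$-thin on $[a,b]$. Thinness constants add under unions. Passing to the $r_0$-neighbourhood for $d_{a,b}$ multiplies them by $O(1)$.

$(2)$ Let $a_1\le a_2\le b_1\le b_2$, and let $Z_i$ be $\Lambda_i$-thin on $[a_i,b_i]$. Then $Z_1\cap Z_2$ is $\Lambda_1\Lambda_2$-thin on $[a_1,b_2]$.
\end{lemma}

\begin{proof}
Part (1) follows from the description of balls as boxes. For (2), take an $[a_1,s]$-cell in $Z_1\cap Z_2$. If $s\ge b_1$, subdivide it using $Z_2$. If $s<b_1$, subdivide it first into $[a_1,b_1]$-cells using $Z_1$, and then use $Z_2$. The other direction is symmetric.
\end{proof}

\subsection*{Tame vectors}
On $L^2(\Y)$ consider the self-adjoint operators
\[
P=-ih^{1/2}U,\qquad Q=-ih^{1/2}V,\qquad E=-iX-t .
\]
We have $[P,Q]=-2i(1+hE)$, $[E,Q]=iQ$ and $[E,P]=-iP$. Consequently
\begin{equation}\label{e:comm}
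[P,f(Q)]=-2if'(Q)(1+hE)+hQf''(Q),\qquad[E,f(Q)]=iQf'(Q).
\end{equation}
Let $\|F\|_{(k)}$ be the sum of $\|wF\|_2$ over the words $w$ of length at most $k$ in $P,Q,E$. A sequence $F$ is \emph{tame} if $\|F\|_{(k)}=O(1)$ for every $k$. Let $\pi\subset L^2(\Y)$ be the irreducible representation generated by $\phi$, and put
\[
\cL_sF=e^{s/2-its}F^s .
\]
Part (2) of the next lemma is an elementary form of the projection to the first band used by Faure and Tsujii \cite{FT}.

\begin{lemma}\label{l:tame}
$(1)$ There is a tame $v_\circ\in\pi$ with $\langle\cL_sv_\circ,v_\circ\rangle=1$ for $s\ge N$.

$(2)$ Let $0\le s\le N$ and let $\eta\in C_c^\infty(\mathbb R)$ be real. Then
\[
\|\eta(Q)\cL_sF\|_{(k)}\ll\|F\|_{(k+1)}.
\]
For $k=0$ this also holds with $\eta(q)=(1+q^2)^{-1/2}$. The same bounds hold for $\eta(P)e^{s/2+its}F^{-s}$.

$(3)$ If $v\in\pi$ is tame and $\chi$ is adapted to $[-N_1,N_1]$, then $\int(X\chi)|v|^2\ll h^\eps$.

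$(4)$ If $v$ is tame and $\mathcal B$ is a boundedly overlapping family of $d_{-N_1,N_1}$-balls of radius $O(r_0)$, then
\[
\sum_{B\in\mathcal B}\sup_B\big(|v|+|Pv|+|Qv|+|Ev|\big)^2\ll h^{-1}.
\]
\end{lemma}

\begin{proof}
(1) Realize $\pi$ on $L^2(\mathbb R)$ with
\[
X=\tfrac12+it+x\partial_x,\qquad V=\partial_x,\qquad U=-x^2\partial_x-(1+2it)x .
\]
Take $v_\circ(x)=h^{-1/4}\beta(h^{-1/2}x)$, where $\beta\in C_c^\infty$ is real, equals $1$ near $0$ and has integral $1$. This vector is tame, and $\langle\cL_sv_\circ,v_\circ\rangle=e^s\int\beta(e^su)\beta(u)\,du=1$.

(2) Let $\Psi$ be a bounded primitive of $\eta^2$. Apply the first identity in \eqref{e:comm} with $f(q)=\Psi(e^sq)$ to $F$, and pair with $F$. This gives
\[
\|\eta(Q)\cL_sF\|_2^2=e^s\|\eta(e^sQ)F\|_2^2\ll\|PF\|_2\|F\|_2+he^s\big(\|EF\|_2+\|F\|_2\big)\|F\|_2 .
\]
Since $he^s\le1$, the case $k=0$ follows. For larger $k$, absorb each $Q$ into $\eta$. Move each $P$ and $E$ to the right, using \eqref{e:comm}, $E\cL_s=\cL_sE$ and $P\cL_s=e^{-s}\cL_sP$. The last assertion is symmetric.

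(3) On $\pi$ we have $X^2-X+UV=-\frac14-t^2$. Hence $4Ev=-(PQ+QP)v+O(h)$ in $L^2$, and
\[
\int(X\chi)|v|^2=i\langle[E,\chi]v,v\rangle=-\tfrac i4\langle[PQ+QP,\chi]v,v\rangle+O(h).
\]
Each $P$ or $Q$ that falls on $\chi$ gives a factor $h^{1/2}e^{N_1}=h^\eps$.

(4) Apply Sobolev's inequality on the unit cube to
\[
e^{-its}F\big(g\bar n(h^{1/2}y)n(h^{1/2}x)\fl(s)\big),\qquad F\in\{v,Pv,Qv,Ev\}.
\]
Its derivatives in $x,y,s$ are bounded combinations of words in $P,Q,E$ applied to $F$. These boxes have volume $\asymp h$, and each meets $O(1)$ members of $\mathcal B$. Now sum over a cover of $\Y$ by such boxes.
\end{proof}

\subsection*{Beams}
Next we pass from $v$ back to $\phi$. Put $\mathrm H(u)=\operatorname{arccosh}(1/u)-\sqrt{1-u^2}$. On compact subsets of $0<u<1$, the complete asymptotic expansion of the $K$-Bessel function \cite{Ba} gives
\begin{equation}\label{e:K}
e^{\pi t/2}(tu)^{1/2}K_{it}(tu)=\sum_\pm A_\pm(u)e^{\pm it\mathrm H(u)}
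\end{equation}
up to an error that is negligible together with its derivatives. The amplitudes $A_\pm$ are bounded in $C^\infty$, and equal nonzero constant multiples of $u^{1/2}(1-u^2)^{-1/4}$ up to $O(h)$.

Let $\mathcal O$ be a small neighbourhood of $\bar n(\frac12)$ in $G$. For $g=n(x)\bar n(y)\fl(s)\in\mathcal O$ put $\xi_g=2y$ and $c_g=x+1/(2y)$. The geodesic through $g$ is the semicircle with centre $c_g$ and radius $1/\xi_g$. A \emph{$\theta$-square} is the set of $g\in\mathcal O$ for which $(\xi_g,c_g)$ lies in a given dyadic square of side $\theta$. Fix a dyadic number $\theta_0\asymp e^{-N_0}$.

\begin{lemma}\label{l:beam}
Let $v\in\pi$ be tame. There is a linear map $F\mapsto\psi[F]$ from $L^2(\mathcal O)$ to functions on the strip $\frac15\le y\le\frac14$ with the following properties, whenever $\|F\|_2\ll1$.

$(1)$ We have $\|\psi[F]\|_2\ll\|F\|_2$, and for every $g_1\in G$, up to a negligible error,
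\[
\int_{\mathcal O}F(g)v(g_1g)\,dg=\iint\phi(g_1z)\psi[F](z)\,dx\,dy .
\]

$(2)$ If $F$ is supported in a $\theta$-square with $\theta\ge\theta_0$, then $\psi[F]$ is negligible and rapidly decreasing outside an $O(\theta)$-neighbourhood of a bounded geodesic arc.

$(3)$ Suppose that $\int_S|F|^2\ll\theta^{1+30\eps}$ for all $\theta$-squares $S$ and all $\theta\ge\theta_0$. Put $\psi_I=\psi[F1_{\xi_g\in I}]$. Then, summing over dyadic intervals,
\[
\sum_{|I|=\theta}\|\psi_I\|_4^4\ll\theta^\eps\qquad(\theta\ge\theta_0).
\]
The frequencies of $\psi_I$ in $x$ lie within $o(t\theta_0)$ of $-tI$.
\end{lemma}

\begin{proof}
Use the Kirillov model of $\pi$ on $L^2(d\xi/|\xi|)$. Here $U=i\xi$ and $X=\xi\partial_\xi$. The function $\phi$ corresponds to $W(\xi)=C_t|\xi|^{1/2}K_{it}(|\xi|)$, where $|C_t|\asymp e^{\pi t/2}$.

The coefficients of $X$ in $\mathrm{Ad}(g^{-1})U$ and $\mathrm{Ad}(g^{-1})X$ are $\xi_g$ and $\xi_gc_g$. So each word in $h^{1/2}(\xi-t\xi_g)$ and $h^{1/2}(-i\xi\partial_\xi-t\xi_gc_g)$ sends $\pi(g)v$ to a vector of bounded norm. It follows that
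\[
\pi(g)v=h^{-1/4}e^{ic_g\xi}\beta_g\big(h^{1/2}(\xi-t\xi_g)\big)
\]
up to an error negligible in every Sobolev norm. The functions $\beta_g$ are bounded in the Schwartz space, and we may take them supported in $[-h^{-\eps},h^{-\eps}]$.

Fix a bump function $k\ge0$ on $[\frac15,\frac14]$ and define
\[
\cE f(x,y)=k(y)\int f(\xi)e^{-ix\xi-it\mathrm H(y\xi/t)}d\xi,\qquad
M(\xi)=2\pi\int k(y)e^{-it\mathrm H(y\xi/t)}W(y\xi)\,dy .
\]
By \eqref{e:K}, on $[t/2,2t]$ we have $|M|\asymp1$ and $M^{(j)}\ll t^{-j}$. Now $\phi(g_1z)$ is the value at $g_1$ of the vector $e^{ix\xi}W(y\xi)$. Hence $\iint\phi(g_1z)\,\cE f\,dx\,dy$ is the value at $g_1$ of the vector $Mf$. Put
\[
b_g(\xi)=\frac{h^{1/4}e^{ic_g\xi}}{M(\xi)}\beta_g\big(h^{1/2}(\xi-t\xi_g)\big),\qquad
\psi[F]=h^{-1/2}\cE\int F(g)b_g\,dg .
\]
This gives the identity in (1). Also
\[
\langle b_g,b_{g'}\rangle_{L^2(d\xi)}\ll\big(1+h^{-1/2}(|\xi_g-\xi_{g'}|+|c_g-c_{g'}|)\big)^{-3},
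\]
so Schur's test gives $\|h^{-1/2}\int Fb_g\,dg\|_2\ll\|F\|_2$. Plancherel's theorem completes (1).

By integration by parts, $\cE b_g$ decays rapidly, at scale $h^{1/2}$, away from the curve $x=c_g+(\xi_g^{-2}-y^2)^{1/2}$. This proves (2).

For (3), let $f,f'$ be supported in subintervals of $[t/2,2t]$ of length $O(\theta t)$. If these are at distance $\asymp\theta t$, then
\begin{equation}\label{e:ki}
\|\cE f\,\cE f'\|_2^2\ll\theta^{-1}\|f\|_2^2\|f'\|_2^2 .
\end{equation}
This is the mechanism of \cite[Lemma 3.1]{Ki}. Integration in $x$ imposes $\xi_1+\xi_2=\xi_3+\xi_4$. The derivative of the phase in $y$ is then an alternating sum of the numbers $y^{-1}(t^2-y^2\xi_j^2)^{1/2}$. By concavity its size is
\[
\asymp|\xi_1-\xi_3||\xi_1-\xi_4|/t\asymp\theta|\xi_1-\xi_3|,
\]
and the higher derivatives obey the same upper bound. So the integral in $y$ is $O((1+\theta|\xi_1-\xi_3|)^{-2})$, and Schur's test gives \eqref{e:ki}. Without separation, the trivial bound gives \eqref{e:ki} with $\theta t$ in place of $\theta^{-1}$.

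We now use a Whitney decomposition, as in \cite{TVV,BS}. Write $\psi_I^2$ as a sum of products $\psi_J\psi_{J'}$ with $|J|=|J'|=\theta'\in[\theta_0,\theta]$. The intervals $J,J'$ are at distance $\asymp\theta'$, except that for $\theta'=\theta_0$ they may also be equal or adjacent. For fixed $\theta'$ the frequency supports of these products have bounded overlap.

Split each factor according to $\theta'$-squares. By (2), only $O(1)$ pieces of each factor matter near any point. So \eqref{e:ki} shows that the terms of scale $\theta'$ have total squared $L^2$-norm
\[
\ll\theta'^{-1}\sum_S\Big(\int_S|F|^2\Big)^2\ll\theta'^{30\eps}.
\]
For $\theta'=\theta_0$ there is an extra factor $t\theta_0^2\asymp h^{-12\eps}\ll\theta_0^{-29\eps}$. Minkowski's inequality in $\theta'$ finishes the proof.
\end{proof}

Take $F=\bar v1_Z$ in finitely many charts $g_1\mathcal O$. Then (1), (2) and H\"older's inequality give the following. If $\|\phi\|_p\le K$ and $Z$ is a union of $m\ge1$ tubes of radius $r\gg\theta_0$, then
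\begin{equation}\label{e:holder}
\int_Z|v|^2\ll(mr)^{1-2/p}.
\end{equation}
This is the only way in which the $L^p$-norm enters the proofs of Theorems \ref{t:main} and \ref{t:tube}.

\subsection*{A bilinear estimate}
We use the main theorem of Orponen, de Saxc\'e and Shmerkin \cite{OSS}. It is stated there under an energy condition at scale $1/\Xi$, which follows from the condition below.

\begin{thma}
Let $s_1,s_2,s_3\in(0,1]$ have sum greater than $1$. There is $\kappa>0$ such that the following holds for large $\Xi$. If $\nu_1,\nu_2,\nu_3$ are probability measures on $[-1,1]$ with $\nu_j(I)\le\Xi^\kappa|I|^{s_j}$ for all intervals of length at least $1/\Xi$, then
\[
\Big|\int e^{i\Xi x_1x_2x_3}\,d\nu_1\,d\nu_2\,d\nu_3\Big|\le\Xi^{-\kappa}.
\]
\end{thma}

Let $\mu_1,\mu_2$ be measures on $[-\frac12,\frac12]$ and let $0<\rho\le1$. For intervals $I,J$, let $K_{IJ}:L^2(\mu_2|_J)\to L^2(\mu_1|_I)$ be the operator with kernel $(1-\rho xy)^{-2it}$. Put
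\[
\Sigma(r,r')=\sum_{I,J}\|K_{IJ}\|^2,
\]
where $I,J$ run over the dyadic intervals of lengths $r,r'$, rounded to powers of $2$. This sum does not decrease when the partitions are refined.

\begin{lemma}\label{l:bil}
For each $\gamma>0$ there is $\sigma=\sigma(\gamma)\in(0,1)$ such that the following holds for small $h$. Let $0<\rho,q\le1$ and $\rho^2q\ge h^{1-\gamma}$. Suppose that $\mu_j(I)\le h^{-\sigma}|I|^{1/2}$ for all intervals $I$ and $j=1,2$. Suppose also that $\mu_2$ is carried by at most $h^{-\sigma}q^{-1/2}$ intervals of length $q$. Then
\[
\Sigma(h^\sigma,h^\sigma q)\le h^\sigma .
\]
\end{lemma}

\begin{proof}
Suppose there are counterexamples with $\sigma\to0$ and $h\to0$. In this proof, $A\lesssim B$ means $A\le h^{-o(1)}B$. We may assume that $\rho=h^{\varrho+o(1)}$ and $q=h^{u_0+o(1)}$. Put
\[
\lambda=1-\varrho,\qquad\lambda'=1-2\varrho,\qquad T=\lambda'-u_0\ge\gamma .
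\]

\emph{Step 1: regularization.} Let $n\to\infty$ slowly. By repeated dyadic pigeonholing, as in \cite[Section 3]{KS}, each $\mu_j$ splits into $h^{-o(1)}$ disjoint regular pieces and a remainder of mass at most $h$. Regular means that at each scale $h^{k/n}$, $k\le n$, the dyadic intervals of positive mass have the same mass up to a factor $h^{o(1)}$.

The quantity $\Sigma$ is subadditive under such splittings, and is at most the product of the total masses. So we may assume that both measures are regular, with $\Sigma\gtrsim1$. Along a subsequence, the intervals of length $h^u$ that carry $\mu_j$ number $h^{-F_j(u)+o(1)}$ and have mass $h^{F_j(u)+o(1)}$. The functions $F_j$ are nondecreasing and $1$-Lipschitz, and
\[
F_j(0)=0,\qquad F_j(u)\ge u/2,\qquad F_2(u_0)=u_0/2 .
\]
Moreover $\Sigma(h^u,h^{u'})\gtrsim1$ whenever $u>0$ and $u'>u_0$.

\emph{Step 2: the two measures are complementary.} Let $r=h^u$, $r'=h^{u'}$ and $\Theta=2t\rho rr'\ge1$. Rescale $I\times J$ to the unit square and remove the phases that depend on one variable only. The kernel becomes $e^{i\Theta\Phi}$, where $\Phi$ is bounded in $C^\infty$ and $\Phi_{xy}\asymp1$. For Lebesgue measure such a kernel, with any smooth amplitude, has norm $O(\Theta^{-1/2})$ by \cite{Ho}. Sobolev's inequality on intervals of length $1/\Theta$, in each variable, then gives
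\[
\|K_{IJ}\|^2\ll\Theta\sup_{|I'|=r/\Theta}\mu_1(I')\sup_{|J'|=r'/\Theta}\mu_2(J').
\]
Sum over $I,J$ and put $w=\lambda-u'$. Since $\Sigma\gtrsim1$, we obtain
\begin{equation}\label{e:compl}
F_1(w)-F_1(u)+F_2(\lambda-u)-F_2(\lambda-w)\le w-u\qquad(0\le u\le w\le\lambda-u_0).
\end{equation}
Both sides are additive in the interval $[u,w]$. For the whole interval $[0,\lambda-u_0]$ the reverse inequality holds by Step 1. Hence \eqref{e:compl} is always an equality.

\emph{Step 3: choice of scales.} We claim that there are $s_1,s_2\in(0,1]$ with $s_1+s_2\ge1$, and arbitrarily short intervals $[u,u+d]$ near a fixed point of $(0,T)$, with the following property. For $u'=\lambda'-u-d$ and $0\le x\le d$,
\begin{equation}\label{e:slopes}
F_1(u+x)-F_1(u)\ge s_1x-o(d),\qquad F_2(u'+x)-F_2(u')\ge s_2x-o(d).
\end{equation}
If $F_1'(u)+F_2'(\lambda'-u)>1$ at some point $u\in(0,T)$ where both derivatives exist, take these derivatives as $s_1$ and $s_2$.

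Otherwise, note that the integral of this sum over $[0,T]$ is $F_1(T)+F_2(\lambda')-u_0/2\ge T$. So the sum equals $1$ almost everywhere, and $F_1(T)=T/2$. The function $e(u)=F_1(u)-u/2$ is nonnegative and vanishes at $0$ and $T$. It therefore has an interior maximum, near which there are arbitrarily short intervals on which $e\ge e(u)=e(u+d)$. Since
\[
F_2(u'+x)-F_2(u')=x-F_1(u+d)+F_1(u+d-x),
\]
we get \eqref{e:slopes} with $s_1=s_2=\frac12$.

Let $\kappa$ be given by Theorem A for $(s_1,s_2,\frac12)$. Fix an interval with $d<\min(u,u')$ for which the errors in \eqref{e:slopes} are less than $\kappa d/2$. Note that $u'>u_0$. With $r,r',\Theta$ as in Step 2, we have $\Theta\rho=h^{-d+o(1)}$.

\emph{Step 4: linearization.} Let $x_I,y_J$ be the midpoints of $I,J$, and put $k_{IJ}=(1-\rho x_Iy_J)^{-2}$. Let $\alpha_I$ be the law of $(x-x')/r$, where $x,x'$ are independent with the normalized law $\mu_1|_I$. Define $\beta_J$ in the same way from $\mu_2|_J$ and $r'$. The Fourier transform $\hat\alpha_I$ takes values in $[0,1]$ and is $1$-Lipschitz.

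On $I\times J$ the double difference of the phase is
\[
2t\rho\,k_{IJ}(x-x')(y-y')+O\big(\Theta\rho(r+r')\big),
\]
and the error is a positive power of $h$. From $\|K_{IJ}\|^4\le\operatorname{tr}(K_{IJ}^*K_{IJ})^2$ and $\Sigma(r,r')\gtrsim1$ we get
\[
\mathbb E_{I,J}\int\hat\alpha_I(\Theta k_{IJ}\zeta)\,d\beta_J(\zeta)\gtrsim1 .
\]
Here intervals are chosen with probability proportional to their mass.

Apply Cauchy--Schwarz to duplicate $I$. Close pairs are rare, by the hypothesis on $\mu_1$. So we can fix $I,I'$ with $|x_I-x_{I'}|\gtrsim1$ and
\begin{equation}\label{e:two}
\iota:=\mathbb E_J\int\hat\alpha_I(\Theta\zeta)\,\hat\alpha_{I'}(\Theta k_J\zeta)\,d\beta_J'(\zeta)\gtrsim1 .
\end{equation}
Here $k_J=k_{I'J}/k_{IJ}$, and $\beta_J'$ is the image of $\beta_J$ under multiplication by $k_{IJ}$.

\emph{Step 5: removing the dependence of $\beta'_J$ on $J$.} Put $\bar\beta=\mathbb E_J\beta_J'$ and $\mathcal N=\Theta h^{F_1(w)-F_1(u)}$, where $w=\lambda-u'$. By Parseval's identity, $\int_{|\xi|\le4\Theta}\hat\alpha_I\lesssim\mathcal N$. By equality in \eqref{e:compl}, each interval of length $1/\Theta$ has $\beta_J'$-mass $\lesssim1/\mathcal N$.

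Cut $[-2,2]$ into intervals of length about $\iota/(100\Theta)$. Discard those on which $\hat\alpha_I(\Theta\zeta)\le\iota/4$ throughout. The number $\mathcal N'$ of remaining intervals is $\lesssim\mathcal N$. Of these, discard those of $\bar\beta$-mass less than $\iota/(4\mathcal N')$. We lose at most $\iota/2$ in \eqref{e:two}.

On each surviving interval, the $\beta_J'$-mass is $\lesssim$ the $\bar\beta$-mass for every $J$. On such an interval the nonnegative function $\hat\alpha_{I'}(\Theta k_J\zeta)$ varies by at most $\iota/10$. Therefore
\[
\mathbb E_J\iint e^{i\Theta k_Jx\zeta}\,d\alpha_{I'}(x)\,d\bar\beta(\zeta)\gtrsim1 .
\]
Cauchy--Schwarz in $(x,\zeta)$ now gives
\[
\mathbb E_{J,J'}\iint e^{i\Theta\rho\,x\zeta(k_J-k_{J'})/\rho}\,d\alpha_{I'}(x)\,d\bar\beta(\zeta)\gtrsim1 .
\]

The derivative of $k_J/\rho$ with respect to $y_J$ has constant sign and size $\asymp|x_I-x_{I'}|$. So $(k_J-k_{J'})/\rho$ is bounded, and lies in a given interval of length $l\ge r'$ with probability $\lesssim l^{1/2}$. By \eqref{e:slopes}, the measures $\alpha_{I'}$ and $\bar\beta$ satisfy the hypothesis of Theorem A with exponents $s_1,s_2$ and $\Xi\asymp\Theta\rho$. After a bounded rescaling, Theorem A bounds the last integral by $h^{\kappa d+o(1)}$. This is a contradiction.
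\end{proof}

\section{Proof of Theorem \ref{t:main}}

Here we assume Theorem \ref{t:tube}, and put $\delta=\eps/10$. If Theorem \ref{t:main} fails, there is a sequence with $\|\phi\|_p\le K$, $R\to\infty$ and $R\le t^{1/4}$ along which
\begin{equation}\label{e:false}
\int_\Y D(\phi_g;R,R^\delta)\,dg\to0 .
\end{equation}
Take $v$ and $\mathcal G$ from Theorem \ref{t:tube}. Choose $g_1$ so that the function $F(g)=(\bar v1_{\mathcal G})(g_1g)$ on $\mathcal O$ has $\|F\|_2\gg1$. Put $\psi=y^2\psi[F]$, and magnify $\psi$ in the same way as $\phi$. Let $k_R(w)=R^{-2}k_1(w/R)$, where $k_1$ is a smooth probability density supported in the unit disc.

By Lemma \ref{l:beam} (1) and the invariance of Haar measure,
\[
1\ll\Big|\int_G\int k_R(w)\phi_{g_1g}(w)\psi_g(w)\,dw\,dg\Big| .
\]
Up to a negligible error, $g$ may be restricted to a fixed compact set $\mathcal C$. Approximate $\phi_{g_1g}$ by an element of $\mathcal W(R^\delta)$. By \eqref{e:false} and $\|\psi\|_2\ll1$, the error of this approximation contributes $o(1)$. Thus
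\begin{equation}\label{e:lower}
R^{-\delta}\ll\int_{\mathcal C}\sup_{|\omega|=1}\Big|\int k_R(w)\psi_g(w)e^{i\omega\cdot w}dw\Big|\,dg .
\end{equation}

If $gi=z=x+iy$, then $g(i+w/t)=z+ye^{i\vartheta}w/t+O(R^2/t^2)$ for some angle $\vartheta$. After a change of variables, the inner integral is the convolution at $z$ of $\psi$ with a modulated bump function of width $\asymp R/t$. The error is $O(R^2/t)$ times a local average of $|\psi|$.

Let $\theta\asymp R^{-1/2}$ be dyadic. Up to an error $O(R^{-1})$ in $L^1$, this bump function has its frequencies in $x$ in an interval of length $\theta t$. It therefore sees only $O(1)$ of the functions $\psi_I$ with $|I|=\theta$. So, uniformly in $\omega$, the inner integral is bounded by an average of
\[
\Big(\sum_{|I|=\theta}|\psi_I|^4\Big)^{1/4}+R^{-1}|\psi|
\]
against a fixed rapidly decreasing kernel of width $R/t$ centred at $z$. Lemma \ref{l:beam} (3) applies to $F$. It bounds the right side of \eqref{e:lower} by
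\[
O(\theta^{\eps/4}+R^{-1})=O(R^{-\eps/8}).
\]
This contradicts \eqref{e:lower}, and Theorem \ref{t:main} follows. \qed

\begin{proof}[Proof of Corollary \ref{c:ap}]
Suppose that $\|\phi\|_p$ is bounded along a subsequence, and let $u$ be the local limit. The functional $D(f;R,R^\delta)$ is continuous in $f$. It is at most the mean of $|f|^2$ over the disc, and these means are bounded in $L^{p/2}$, uniformly in $R$. Theorem \ref{t:main} therefore gives $\mathbb E\,D(u;R,R^\delta)\ge c$ for all $R\ge R_0$.

The frequencies of an almost periodic solution of $\Delta u+u=0$ lie on the unit circle. For such a solution $D(u;R,R^\delta)\to0$ as $R\to\infty$. By uniform integrability this cannot hold almost surely.
\end{proof}

\section{Proof of Theorem \ref{t:tube}}

Put $L=20N$ and $\tau=\eps N$. With $v_\circ$ from Lemma \ref{l:tame} (1), define
\[
\cA(\chi)=e^{L-2itL}\int_\Y\chi\,v_\circ^L\,\overline{v_\circ^{-L}}.
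\]
Then $\cA(1)=1$. Assuming that the theorem fails, we shall split the function $1$ into boundedly many pieces $\chi$, each with $\cA(\chi)=o(1)$. In exponents, $C$ denotes an absolute constant.

\subsection*{Moving the end points}
Fix a real $\eta\in C_c^\infty$ equal to $1$ near $0$, and put $S_s=\eta(Q)\cL_s$. Let $F$ be tame and let $-L+N\le s\le s'\le\min(s+N,L)$. Let $\chi$ be adapted to a window ending no later than $s+N_1$. We claim that, up to a negligible error,
\begin{equation}\label{e:move}
\int\chi\,(\cL_{s'}F)\,\overline{v_\circ^{-L}}=\int\chi\,(\cL_sS_{s'-s}F)\,\overline{v_\circ^{-L}}.
\end{equation}
Indeed, for every $k$ the function $(1-\eta(q))/q^k$ is bounded. So $\cL_{s'}F-\cL_sS_{s'-s}F$ equals $(e^{-s}Q)^k$ applied to a function of norm $O_k(h^{-C})$. Integrate by parts. Each factor $e^{-s}Q$ that falls on $\chi$ or on $\overline{v_\circ^{-L}}$ gains $h^\eps$. This proves \eqref{e:move}.

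For $0\le s\le L$ put $v_{[s]}=(S_{(L-s)/20})^{20}v_\circ$. These vectors lie in $\pi$ and are uniformly tame, by Lemma \ref{l:tame} (2). By \eqref{e:move}, we may replace $\cL_Lv_\circ$ by $\cL_sv_{[s]}$ in $\cA(\chi)$ whenever the window of $\chi$ ends by time $s+N_1$. The other end point can be moved in the same way, with $P$ in place of $Q$. Define
\[
d\mu=\sum_{s\in\eps\tau\mathbb Z\cap[0,L]}|v_{[s]}|^2\,dg .
\]
This sum has boundedly many terms.

\subsection*{Heavy windows}
For an integer $n\le N_0$, call $g$ \emph{$n$-heavy} if
\[
\mu\big(B_{-n,n}(g,r_0)\big)\ge e^{-(1+30\eps)n}.
\]
Let $\mathcal G(n_0)$ be the set of points that are not $n$-heavy for any $n\in[n_0,N_0]$. Suppose that $\limsup\mu(\mathcal G(n_0))>0$ for some fixed $n_0$. An $e^{-n}$-tube is covered by $O(1)$ $[-n,n]$-cells, so the theorem then holds with $\mathcal G=\mathcal G(n_0)$ and one of the $v_{[s]}$. We may therefore assume that
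\begin{equation}\label{e:hyp}
\mu(\mathcal G(n_0))\to0\quad\text{for some sequence }n_0\to\infty .
\end{equation}

Let $[a,b]\subset[-N_0,N_0]$ and $1\le\Lambda\le t$. The set of $g$ with
\begin{equation}\label{e:over}
\mu\big(B_{a,b}(g,2r_0)\big)>\Lambda e^{-(b-a)/2}
\end{equation}
is covered by $O(e^{(b-a)/2}/\Lambda)$ cells. Take an adapted majorant of this set, and move it by the flow until its window is centred at $0$. By Lemma \ref{l:tame} (3), its $\mu$-integral changes by $O(Nh^\eps)$. Its support is then covered by $O(e^{(b-a)/2}/\Lambda)$ tubes of radius $e^{-(b-a)/2}$. By \eqref{e:holder}, the set \eqref{e:over} has $\mu$-measure
\[
O(\Lambda^{-1+2/p}+Nh^\eps).
\]

Let $H_n$ be the set of $n$-heavy points at which \eqref{e:over}, with $\Lambda=e^{\eps n}$, fails for all subwindows of $[-n,n]$ with integer end points. Summing the last bound and using \eqref{e:hyp}, we see that $\bigcup_{n_0\le n\le N_0}H_n$ contains all but $o(1)$ of the mass of $\mu$.

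The set $H_n$ is $O(e^{31\eps n})$-thin on $[-n,n]$. To see this, take a $[-n,s]$-cell in $H_n$, with $s$ an integer, and a maximal $r_0/2$-separated subset of it for $d_{-n,n}$. The balls of radius $r_0$ about these points have bounded overlap. Each has mass at least $e^{-(1+30\eps)n}$, and together they have mass at most $e^{\eps n-(s+n)/2}$. So there are $O(e^{31\eps n+(n-s)/2})$ of them. The other direction is the same. The $r_0$-neighbourhood $H_n'$ of $H_n$ for $d_{-n,n}$ obeys the same bound.

\subsection*{Blocks}
We now merge short windows into long ones, by a covering argument in the spirit of Ornstein and Weiss \cite{OW}. Call a pair $(a,b)\in(\eps\tau\mathbb Z)^2$ \emph{admissible} if
\[
a\le-\tau,\qquad\tau\le b\le N_0+2\tau,\qquad|a+b|\le3\tau .
\]
There are boundedly many such pairs. Given $g$, consider the windows $[j-n,j+n]\subset[a,b]$ with $j\in\mathbb Z$, $n_0\le n\le N_0$ and $g\fl(j)\in H_n'$. Let $Z_{a,b}$ be the set of $g$ for which these windows cover $[a,b]$ apart from a set of length at most $4\eps\tau$.

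The set $Z_{a,b}$ is $e^{C\eps(b-a)}$-thin on $[a,b]$. Indeed, a minimal subcover has total length at most $2(b-a)$, so it has at most $N/n_0=o(N)$ members. There are $e^{o(N)}$ possibilities for it. For each of them apply Lemma \ref{l:thin}, using part (1) on the gaps.

The sets $Z_{a,b}$ cover all but $o(1)$ of the mass of $\mu$. To see this, apply Lemma \ref{l:tame} (3) to a majorant of $\bigcup H_n$ adapted to $[-N_0,N_0]$. It shows that, uniformly for $|j|\le\tau$, the set of $g$ with $g\fl(j)\notin\bigcup H_n'$ has measure $o(1)$. So, outside a set of measure $o(1)$, all but $\eps\tau$ of the integers $j\in[-\tau,\tau]$ are centres of such windows. Take the convex hull of these windows and of $[-\tau,\tau]$, and round it outwards to $\eps\tau\mathbb Z$. This gives an admissible pair with $g\in Z_{a,b}$.

Let $\kappa_{a,b}$ be a majorant of $Z_{a,b}$ adapted to $[a,b]$. Order the admissible pairs so that $b$ is nondecreasing, and put
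\[
\chi_{a,b}=\kappa_{a,b}\prod_{(a',b')\text{ earlier}}(1-\kappa_{a',b'}),\qquad
\chi_*=\prod_{(a,b)}(1-\kappa_{a,b}).
\]
Then
\begin{equation}\label{e:part}
1=\chi_*+\sum\chi_{a,b},\qquad\int\chi_*\,d\mu=o(1).
\end{equation}
Because of the ordering, $\chi_{a,b}$ is adapted to $[-b-3\tau,b]\subset[-N_1,N_1]$.

\subsection*{The stopping time}
Apply \eqref{e:part} at time $s_0=0$. In the term indexed by $(a_0,b_0)$, apply it again at time $s_1=s_0+b_0$, and continue in this way. Stop when $\chi_*$ occurs, or when $s_{k+1}\ge10N$. Write $\chi_i=(\chi_{a_i,b_i})^{s_i}$. We have expressed $1$ as a sum of boundedly many products of the two kinds
\[
\chi_0\cdots\chi_{k-1}\,\chi_*^{s_k}\qquad\text{and}\qquad\chi_0\cdots\chi_k\quad(10N\le s_{k+1}\le11N).
\]

Consider a product of the first kind. Move the later end point to $s_k$, and put $F=\chi_*v_{[s_k]}$. This is tame, and $\|F\|_2=o(1)$ by \eqref{e:part}. Since $\|wF\|_2^2=\langle w^*wF,F\rangle$, all the norms $\|F\|_{(j)}$ are $o(1)$.

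Use \eqref{e:move} to go back to $s_{k-1}$, absorb the cutoff located there, and repeat. After reaching $s_0$, continue to time $-L+N$. By Lemma \ref{l:tame} (2), all norms of the resulting function $F'$ are still $o(1)$. Up to a negligible error, the value of $\cA$ on this product is
\[
\langle\cL_NF',v_\circ\rangle\ll\|(1+Q^2)^{-1/2}\cL_NF'\|_2\ll\|F'\|_{(1)}=o(1).
\]

It remains to treat $\chi=\chi_0\cdots\chi_k$. Any product of consecutive factors is adapted to the convex hull of the corresponding windows $[s_i-b_i-3\tau,s_{i+1}]$. Its support is $h^{-C\eps}$-thin on that hull. This follows by applying Lemma \ref{l:thin} to the maximal ones among the overlapping windows $[s_i+a_i,s_{i+1}]$. Their total length is at most $5\sum b_i\le55N$, and they miss a length of at most $6\tau$ of the hull. From now on $[a,b]$ denotes the hull for all of $\chi$, so that $-N\le a\le0$ and $b=s_{k+1}$.

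\subsection*{Cutting the product}
Fix $\vartheta=\sigma(\frac14)/100$, with $\sigma$ as in Lemma \ref{l:bil}. We shall find a factorization $\chi=\chi^-\chi^+$, times $2N\le\ell\le m\le m'\le6N$, and numbers $\Lambda,\gamma$ such that:
\begin{enumerate}
\item[(i)] $\chi^+$ is adapted to $[\ell,b]$, and its support is $\Lambda$-thin there;
\item[(ii)] $\chi^-$ is adapted to $[a,m']$, and its support is $\Lambda$-thin on both $[a,m]$ and $[a,m']$;
\item[(iii)] $\rho=e^{\ell-m}$ and $q=e^{m-m'}$ satisfy $\rho^2q\ge h^{1-\gamma}$.
\end{enumerate}
Put $\ell_i=\min_{j\ge i}(s_j-b_j-3\tau)$. Then $0<s_i-\ell_i\le N/2$.

\emph{Case 1: $s_i-\ell_i\le(\frac12-\vartheta)N$ for some $s_i\in[3N,6N]$.} Take $\chi^+=\chi_i\cdots\chi_k$, $\ell=\ell_i$ and $m=m'=s_i$. Then (i)--(iii) hold with $\Lambda=h^{-C\eps}$ and $\gamma=2\vartheta$.

\emph{Case 2: there is no such $i$.} Choose $s_i\in[3N,4N]$, and let $j\ge i$ attain the minimum defining $\ell_i$. Then $s_j\le s_i+\vartheta N$ and $b_j+3\tau>(\frac12-\vartheta)N$. In particular $s_{j+1}\in[3N,6N]$, so $s_{j+1}-\ell_{j+1}$ lies between $(\frac12-\vartheta)N$ and $N/2$. Hence
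\[
s_j-\vartheta N-3\tau\le\ell_{j+1}\le s_j+\vartheta N .
\]
Take $\chi^+=\chi_{j+1}\cdots\chi_k$, $\ell=s_j-2\vartheta N$, $m=s_j$ and $m'=s_{j+1}$. Extending the window of $\chi^+$ back to $\ell$ costs $O(h^{-3\vartheta/2})$. Thinness on $[a,m]$ comes from the factors $\chi_0,\dots,\chi_{j-1}$. If $\eps$ is small in terms of $\vartheta$, then (i)--(iii) hold with $\Lambda=h^{-2\vartheta}$ and $\gamma=\frac14$.

In both cases put $\sigma=\sigma(\gamma)$. We now fix the absolute constant $\eps$ so small that in both cases
\begin{equation}\label{e:choice}
\Lambda\le h^{-\sigma/50},\qquad\eps\le\sigma/100 .
\end{equation}

\subsection*{The estimate across the cut}
Move the end points to $s^+=b-N_1$ and $s^-=a+N_1$. Up to a negligible error we get
\begin{equation}\label{e:ends}
|\cA(\chi)|=e^{(b-a)/2-N_1}\Big|\int\chi^+(v^+)^{s^+}\,\chi^-\,\overline{(v^-)^{s^-}}\Big|
\end{equation}
with tame vectors $v^\pm$.

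Take a partition of unity adapted to $[\ell,m]$, subordinate to a boundedly overlapping family of boxes. On the box centred at $g_0$, use coordinates $|x|,|y|,|s|\ll r_0$ defined by
\begin{align*}
g&=g_0\,\bar n(e^{-m}y)\,n\Big(\frac{e^\ell x}{1-\rho xy}\Big)\,\fl(s)\\
&=g_0\,n(e^\ell x)\,\bar n\Big(\frac{e^{-m}y}{1-\rho xy}\Big)\,\fl\big(s+2\log(1-\rho xy)\big).
\end{align*}
The two expressions agree by matrix multiplication. Haar measure is $\rho\,dx\,dy\,ds$ times a smooth bounded factor. The first expression shows that $y$ determines the future of $g$, and the second that $x$ determines its past.

Let $\mathcal X$ be the set of $x$-coordinates of the points of the box in $\operatorname{supp}\chi^-$. Let $\mathcal Y$ be the set of $y$-coordinates of those in $\operatorname{supp}\chi^+$. Put
\[
d\mu_1=e^{(\ell-a)/2}1_{\mathcal X}\,dx,\qquad d\mu_2=e^{(b-m)/2}1_{\mathcal Y}\,dy .
\]
For $a\le u\le\ell$, the points whose $x$-coordinate lies in an interval of length $e^{u-\ell}$ form $O(1)$ $[u,m]$-cells. On an $[a,m]$-cell, $x$ varies by $O(e^{a-\ell})$. The same holds for $y$, with the direction of time reversed. So (i) and (ii) give
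\begin{equation}\label{e:frost}
\mu_j(I)\ll\Lambda|I|^{1/2}\qquad(j=1,2).
\end{equation}
For intervals shorter than $e^{a-\ell}$, or $e^{m-b}$, this bound is trivial.

Let $M^-(x)$ be the supremum of $|v^-|+|Pv^-|+|Qv^-|+|Ev^-|$ at $g\fl(s^-)$, over the points $g$ of the box with given $x$. Define $M^+(y)$ in the same way from $v^+$ and $s^+$. By (ii), each $[a,a+2N_1]$-cell in $\operatorname{supp}\chi^-$ splits into at most $\Lambda e^{(m-a)/2-N_1}$ $[a,m]$-cells. Each of these meets $O(1)$ boxes, and accounts for $\mu_1$-mass $O(e^{(a-\ell)/2})$ in each. Lemma \ref{l:tame} (4), and the symmetric argument using (i), therefore give
\begin{equation}\label{e:max}
\sum_{\text{boxes}}\|M^-\|_{L^2(\mu_1)}^2+\sum_{\text{boxes}}\|M^+\|_{L^2(\mu_2)}^2\ll\Lambda\rho^{-1/2}h^{-1}e^{-N_1}.
\end{equation}

Fix a box and a value of $s$. By the two expressions for $g$, the corresponding part of the integral in \eqref{e:ends} is $\rho^{1/2}e^{(a-b)/2}\mathcal I$, where
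\[
\mathcal I=\iint(1-\rho xy)^{-2it}A(x,y)B(x,y)\,d\mu_1(x)\,d\mu_2(y)
\]
and
\[
|A|+q|\partial_yA|\ll M^-(x),\qquad|B|+|\partial_xB|\ll M^+(y).
\]
Here $A$ comes from $\chi^-$ and $v^-$, after the oscillation of $v^-$ along the flow is taken out. All other factors are in $B$.

Write $\mathcal M=\|M^-\|_{L^2(\mu_1)}\|M^+\|_{L^2(\mu_2)}$, and cut the $y$-axis into intervals of length $q$. By thinness on $[a,m']$, for each $x$ the function $A(x,\cdot)$ is supported in $O(\Lambda q^{-1/2})$ of them. So, by Cauchy--Schwarz, the intervals of $\mu_2$-mass at most $h^{\sigma/2}q^{1/2}$ contribute $O(\Lambda h^{\sigma/4}\mathcal M)$ to $\mathcal I$. Remove them from $\mu_2$. There remain $O(\Lambda h^{-\sigma/2}q^{-1/2})$ intervals. By (iii), \eqref{e:choice} and \eqref{e:frost}, Lemma \ref{l:bil} now applies.

On each rectangle $I\times J$ of size $h^\sigma\times h^\sigma q$, freeze $y$ in $A$ and $x$ in $B$. The total error is $O(\Lambda h^\sigma\mathcal M)$. What is left is
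\[
\ll\sum_{I,J}\|K_{IJ}\|\,\|M^-\|_{L^2(\mu_1|_I)}\|M^+\|_{L^2(\mu_2|_J)}\le\Sigma(h^\sigma,h^\sigma q)^{1/2}\mathcal M\le h^{\sigma/2}\mathcal M .
\]
Thus $\mathcal I\ll\Lambda h^{\sigma/4}\mathcal M$. Sum over the boxes using \eqref{e:max}, and insert the result in \eqref{e:ends}. We obtain
\[
|\cA(\chi)|\ll\Lambda^2h^{\sigma/4}h^{-1}e^{-2N_1}=\Lambda^2h^{\sigma/4-2\eps},
\]
which is $o(1)$ by \eqref{e:choice}.

Every term in the decomposition of $\cA(1)=1$ therefore tends to zero. So \eqref{e:hyp} is impossible, and Theorem \ref{t:tube} is proved. \qed

\end{document}
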